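\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\tri{\mathcal{T}}
\def\ee{\emptyset}
\def\ttt{\mathfrak{tt}}
\def\qq{\mathfrak{qq}}
\def\qtt{\mathfrak{qtt}}
\def\qqq{\mathfrak{qqq}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the $\Z_2$--norm bound for ideal triangulations and its extremal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco, Rubinstein, Spreer and Tillmann bound the complexity of a cusped hyperbolic 3--manifold from below by a sum of three $\Z_2$--norms, and ask when equality holds. We show that it holds for exactly three families of triangulations. For all other manifolds the bound improves by one, and the improved bound is attained infinitely often. The inequality is also extended to non-hyperbolic and non-orientable manifolds with boundary of any genus. As an application, every hyperbolic once-punctured torus bundle has a unique minimal ideal triangulation.
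\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $c(M)$ of a 3--manifold with boundary is the least number of tetrahedra in an ideal triangulation of its interior. Every triangulation bounds it from above, and the difficulty is to find a matching bound from below. This paper sharpens the lower bound given by Jaco, Rubinstein, Spreer and Tillmann in \cite{JRST}, and solves the classification problem posed there.

Throughout, $M$ is a compact, connected 3--manifold with non-empty boundary, and $|\tri|$ is the number of tetrahedra in an ideal triangulation $\tri$ of $M$. We call $M$ \emph{cusped hyperbolic} if it is orientable and its interior has a complete hyperbolic metric of finite volume.

\subsection{Results from geometry}

Volume gives a lower bound on complexity, which is exact for manifolds built from regular ideal tetrahedra \cite{Thurston}. It also determines the complexity of certain 2--bridge link complements \cite{IN}, but it cannot settle an infinite family of bounded volume.

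Geometry also singles out preferred triangulations. The \emph{monodromy triangulation} \cite{FH} of a hyperbolic once-punctured torus bundle is its canonical Epstein--Penner decomposition \cite{Lackenby03, Gueritaud}. Schleimer and Segerman recently showed that it is the only transverse veering triangulation of the bundle \cite{SS}. We show that it is also the only minimal one.

\subsection{Results from topology}

For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The \emph{norm} $\|c\|$ of $c\in H_2(M;\Z_2)$ is the least value of $\chi_-$ on an embedded closed surface representing $c$; see \cite{JRT}. For a rank 2 subgroup $H\le H_2(M;\Z_2)$ we write
\[ \|H\|=\sum_{0\ne c\in H}\|c\|. \]
The main theorem of \cite{JRST} is that $|\tri|\ge\|H\|$ if $M$ is cusped hyperbolic. Equality is shown there for monodromy triangulations with the required homology, and for four further triangulations in the census up to nine tetrahedra. Rubinstein, Spreer and Tillmann \cite{RST} then proved equality for a second infinite family $T_{k,n}$. Both papers leave the classification of the equality cases open. The corresponding problem for closed manifolds is solved in \cite{JRST2}. Our main result is the following.

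\begin{theorem}\label{thm:main}
Let $M$ be orientable and irreducible, with boundary a union of tori. Let $\tri$ be an ideal triangulation of $M$ and $H\le H_2(M;\Z_2)$ a subgroup of rank $2$. Then
\[ |\tri|\ \ge\ 1+\|H\|, \]
unless $\tri$ is isomorphic to one of the following:
\begin{enumerate}
\item the monodromy triangulation of a hyperbolic once-punctured torus bundle whose monodromy is congruent to the identity modulo $2$;
\item the triangulation $T_{k,n}$ with $k+n$ tetrahedra, where $k,n\ge3$ are odd;
\item the triangulation $U_{k,n}$ with $k+n+2$ tetrahedra, where $k,n\ge3$ are odd.
\end{enumerate}
In each of these cases $M$ is hyperbolic with one cusp, $H=H_2(M;\Z_2)$ and $|\tri|=\|H\|$.
\end{theorem}

The families (2) and (3) are defined in \S\ref{sec:families}, and their gluings are listed in \S\ref{sec:gluings}. Their members with at most nine tetrahedra are $T_{3,3}$, $T_{3,5}$, $T_{5,3}$ and $U_{3,3}$, which agrees with the census count in \cite{JRST}. The paper \cite{RST} also proposes a further family and conjectures that it is minimal. We have not compared its gluing tables with ours, and we claim no priority for the construction of $U_{k,n}$.

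The constant in Theorem~\ref{thm:main} is optimal, and the theorem determines complexities that the earlier bound does not reach.

\begin{theorem}\label{thm:sharp}
For each $r\ge2$ there is a once-cusped hyperbolic manifold $W_r$ for which $H=H_2(W_r;\Z_2)$ has rank $2$ and $c(W_r)=1+\|H\|=2r+3$.
\end{theorem}

\begin{corollary}\label{cor:unique}
Up to isomorphism, the monodromy triangulation of any hyperbolic once-punctured torus bundle is its only minimal ideal triangulation. Likewise, $T_{k,n}$ and $U_{k,n}$ are the only minimal ideal triangulations of their manifolds.
\end{corollary}

\subsection{Other classes of 3--manifolds}

The proof in \cite{JRST} analyses edges of low degree and layered solid tori in minimal triangulations, and its authors note that it does not extend to boundary of higher genus. We give a different count, which applies to arbitrary triangulations.

\begin{theorem}\label{thm:general}
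Suppose that every embedded sphere and projective plane in $M$ is zero in $H_2(M;\Z_2)$. Then for each ideal triangulation $\tri$ of $M$ and each rank $2$ subgroup $H\le H_2(M;\Z_2)$,
\[ |\tri|\ \ge\ \|H\|+2\chi(M). \]
Equality occurs for every value of $\chi(M)\le0$.
\end{theorem}

Here $M$ need not be orientable. If $M$ is a closed manifold with a ball removed, then $\chi(M)=1$, and we recover the bound $2+\|H\|$ of \cite{JRT, Nakamura, JRST2} for one-vertex triangulations. We do not classify the equality cases when $M$ is non-orientable or $\chi(M)<0$.

The inequality is proved in \S\ref{sec:surfaces}. The equality cases are reduced to the three families in \S\ref{sec:anatomy}, and these are studied in \S\ref{sec:extremal}. The examples for Theorems~\ref{thm:sharp} and~\ref{thm:general} are in \S\ref{sec:examples}.

\section{Normal surfaces and clusters of even edges}\label{sec:surfaces}

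The colouring and the Euler characteristic count in this section come from \cite{JRT, JRST}. Compressing the canonical surfaces along even edges is an idea of \cite{JRST2, Nakamura, JRST}; the surfaces that result are Nakamura's \emph{nearly canonical} surfaces. A related way of choosing disjoint compressions appears in \cite{HS}. What is new is the count by clusters.

\subsection{Edge weights}

Let $E$ be the set of edges of $\tri$, so that $|E|=|\tri|+\chi(M)$. A closed normal surface $S$ has edge weights $w\colon E\to\Z_{\ge0}$. Each tetrahedron $\Delta$ has three \emph{half-sums} $\frac12(w(e)+w(e'))$, one for each pair $e,e'$ of opposite edges. A normal triangle adds $\frac12$ to all three, and a quadrilateral adds $1$ to two of them. Hence:
\begin{itemize}
\item[(N)] the largest half-sum $h(\Delta)$ of each tetrahedron occurs at least twice.
\end{itemize}
Counting the cells of $S$ gives
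\begin{equation}\label{eq:chi}
-\chi(S)=\sum_\Delta h(\Delta)-\sum_{e\in E}w(e).
\end{equation}

Duality identifies $H_2(M;\Z_2)$ with the group of functions $E\to\Z_2$ that sum to zero on each face. The class of $S$ is $w$ modulo $2$. Normalising a surface preserves its class and does not increase $\chi_-$. So any lower bound for $-\chi$ on the normal representatives of $c$ is a lower bound for $\|c\|$.

\subsection{The colouring}

For the rest of this section, $M$ is as in Theorem~\ref{thm:general} and $H=\{0,c_1,c_2,c_3\}$. An edge has \emph{colour $0$} if $H$ vanishes on it, and \emph{colour $i$} if $c_i$ is the only non-zero class that vanishes on it. The edges of a face have colours $(0,0,0)$, $(0,i,i)$ or $(1,2,3)$. In the first two cases we speak of a \emph{$0$--face} and an \emph{$i$--face}. There are five types of tetrahedra:
\begin{itemize}
\item[$\ee$:] four $0$--faces;
\item[$\ttt$:] one $0$--face and three $i$--faces;
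\item[$\qq$:] four $i$--faces, and so two opposite $0$--edges;
\item[$\qtt$:] one $0$--edge, lying in an $i$--face and a $j$--face and opposite a $k$--edge, where $\{i,j,k\}=\{1,2,3\}$;
\item[$\qqq$:] no $0$--edge.
\end{itemize}
We write $n_\ee$, $n_{\ttt}$ and so on for the numbers of these.

The \emph{canonical surface} $S_i$ is the normal representative of $c_i$ with weights $0$ and $1$. Summed over the three canonical surfaces, $h(\Delta)$ equals $0,1,2,2,3$ for the five types in order. If there are $\mathfrak e$ edges of colour $0$, then \eqref{eq:chi} gives
\begin{equation}\label{eq:count}
|\tri|-2\chi(M)+\sum_i\chi(S_i)=3n_\ee+2n_{\ttt}+n_{\qtt}+n_{\qq}-2\mathfrak e .
\end{equation}

\subsection{Clusters}

A \emph{cluster} is a class of $0$--edges under the equivalence relation generated by lying in a common $0$--face. The \emph{colours} of a cluster $C$ are those $i\neq0$ for which some $i$--face contains an edge of $C$. Their number $p(C)$ is at least one, as otherwise every tetrahedron would have type $\ee$. Counting only the tetrahedra that contain an edge of $C$, put
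\[ x(C)=3n_\ee(C)+2n_{\ttt}(C)+n_{\qtt}(C)-2|C|+2 . \]

We cut $C$ into \emph{blocks}. Glue the type $\ee$ tetrahedra of $C$ along their common faces, making no other identifications. The components are the \emph{solid blocks}. A $0$--face between two tetrahedra of type $\ttt$ is a \emph{flat block}. We regard it as a triangle with three distinct edges, whose boundary consists of its two sides.

Each boundary triangle of a block is attached to a tetrahedron of type $\ttt$, and we give it the non-zero colour of that tetrahedron. Suppose a block $R$ has $t$ tetrahedra, $b$ boundary triangles and $\epsilon$ edges. Let $\kappa_R$ be the number of components of the closed surface formed by its boundary triangles, and put
\[ x_R=3t+2b-2\epsilon+2. \]
For a flat block, $x_R=0$.

\begin{lemma}\label{lem:block}
Every solid block satisfies $x_R\ge\kappa_R\ge1$.
\end{lemma}

\begin{proof}
Since $R$ is not all of $\tri$, we have $1\le\kappa_R\le b/2$. No vertex link of $R$ is a sphere. Indeed, such a sphere would be a component of $\partial M$, hence all of $\partial M$ by the hypothesis on $M$, and then $R$ would contain every tetrahedron.

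The Euler characteristics of the $v$ vertex links of $R$ add up to $2\epsilon-2t-\frac32b$, and each is at most $1$. Therefore
\[ x_R\ge t+\tfrac12b+2-v. \]
Gluing the tetrahedra along a spanning tree of the dual graph gives a simplicial ball with $t+3$ vertices. Any further gluing identifies two of these vertices. So either $v\le t+2$, in which case $x_R\ge b/2$, or $R$ is this ball. In the latter case $b=2t+2$ and $\kappa_R=1$, and $x_R\ge t\ge1$.
\end{proof}

\begin{lemma}\label{lem:cluster}
We have $x(C)\ge0$. If $p(C)\ge2$, then $x(C)\ge p(C)$.
\end{lemma}

\begin{proof}
Form a graph $\Lambda$ whose nodes are the edges in $C$, the blocks of $C$, and the tetrahedra of type $\qtt$ with $0$--edge in $C$. Each edge of a block gives an arc from the block to the image of that edge in $C$. Each tetrahedron of type $\qtt$ is joined to its $0$--edge. The graph $\Lambda$ is connected. If $\beta$ is its first Betti number, then $|C|=1-\beta+\sum_R(\epsilon_R-1)$, and so
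\begin{equation}\label{eq:x}
x(C)=\sum_Rx_R+n_{\qtt}(C)+2\beta\ \ge 0 .
\end{equation}
Call the solid blocks and the tetrahedra of type $\qtt$ \emph{special}. Each special node contributes at least $1$ to \eqref{eq:x}.

Let $Z\subseteq\Lambda$ be the union of the arcs that come from a tetrahedron of type $\qtt$, or from an edge between two differently coloured boundary triangles of a block. Walk around an edge $e\in C$ and record the colours of the faces that are not $0$--faces. Two consecutive such faces are separated by a tetrahedron of type $\qq$, by one of type $\qtt$, or by a run of types $\ttt,\ee,\dots,\ee,\ttt$. The runs correspond to the boundary edges of blocks that map to $e$. Thus the arcs of $Z$ at $e$ correspond to the changes of colour around $e$, and their number is not one. A flat block meets no arc or three arcs of $Z$. It follows that every leaf of $Z$ is special.

Suppose first that $Z$ is empty. Then each edge of $C$ sees at most one colour, and each block sees at most $\kappa_R$ colours. An edge that sees no colour is interior to a solid block and is a leaf of $\Lambda$. As $\Lambda$ is connected, $p(C)\le1+\sum_R(\kappa_R-1)$. If $p(C)\geq2$, then there is a solid block, and Lemma~\ref{lem:block} gives $x(C)\ge p(C)$.

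Now suppose that $Z$ is not empty. We may assume that $x(C)\le2$. If $\beta\geq1$, then $\beta=1$ and there are no special nodes. Then $Z$ has no leaves and has a node of degree three, which forces $\beta\ge2$. Hence $\Lambda$ is a tree, and $Z$ has at least two leaves. So $x(C)=2$, there are exactly two special nodes, and each solid block has connected boundary.

It follows that $Z$ is a path. Its interior nodes are not blocks, so it consists of two arcs at one edge $e$. This edge sees two colours. The special nodes see only these two, and every other node sees at most one colour. Hence $p(C)=2$.
\end{proof}

Let $\ell(C)$ be the number of tetrahedra of type $\qq$ with both $0$--edges in $C$. We call $C$ \emph{light} if $\ell(C)=0$ and $(p(C),x(C))$ is $(1,0)$ or $(2,2)$.

\begin{lemma}\label{lem:raise}
Let $C$ be light, and let $i\in\{1,2,3\}$ not be a colour of $C$. Raising the weights of $S_i$ on $C$ from $0$ to $2$ gives a normal surface with Euler characteristic at least $\chi(S_i)+2$.
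\end{lemma}

\begin{proof}
In each tetrahedron of type $\qq$ or $\qtt$ containing an edge of $C$, a quadrilateral is replaced by two triangles, and $h$ does not change. In type $\ttt$, one triangle is replaced by three. In type $\ee$, four triangles appear. By \eqref{eq:chi}, the Euler characteristic grows by
\[ 2|C|-n_{\ttt}(C)-2n_\ee(C)=n_\ee(C)+n_{\ttt}(C)+n_{\qtt}(C)+2-x(C). \]
This is even, because each block has an even number of boundary triangles. It is positive, because a cluster with two colours meets a tetrahedron of type $\ttt$ or $\qtt$.
\end{proof}

\subsection{The inequality}

We say that $\tri$ is \emph{tricoloured} if every face has edges of colours $1$, $2$ and $3$.

\begin{proposition}\label{prop:ineq}
Under the hypotheses of Theorem~\ref{thm:general}, $|\tri|\ge\|H\|+2\chi(M)$. If equality holds, then $\tri$ is tricoloured and every edge occurs twice in some tetrahedron.
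\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph whose nodes are the clusters, with one arc for each tetrahedron of type $\qq$ whose $0$--edges lie in different clusters. Consider a component of $\Gamma$ with $r$ nodes, $u$ of which are light, and with $r-1+\gamma$ arcs. It contributes
\[ \sum_C\big(x(C)+\ell(C)-1\big)+\gamma-1 \]
to the right hand side of \eqref{eq:count}.

Some cluster in this component has at least two colours. Otherwise they all have the same colour $i$, and none meets a tetrahedron of type $\qtt$. The tetrahedra containing their edges are then closed under adjacency across faces, so they make up all of $\tri$, and $c_i=0$.

Add $1$ to the summand of each light cluster. By Lemma~\ref{lem:cluster}, every summand is then non-negative, and it is at least $2$ if $p(C)\ge2$. So the component contributes at least $1+\gamma-u$.

Discard one end of each of the $\gamma$ arcs outside a spanning tree. The remaining light nodes span a forest, so at least $(u-\gamma)/2$ of them are pairwise non-adjacent. Apply Lemma~\ref{lem:raise} once to each of these, and do the same in every component. No tetrahedron is affected twice. We obtain normal representatives $S_i'$ of $c_i$ with
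\begin{equation}\label{eq:components}
|\tri|-2\chi(M)+\sum_i\chi(S_i')\ \ge\ \text{the number of components of }\Gamma .
\end{equation}

A component of $S_i'$ that meets an edge of weight $1$ is non-zero in $H_2(M;\Z_2)$. Any other component consists of triangles in tetrahedra of type $\ee$. It is therefore parallel to a component of $\partial M$ which is not all of $\partial M$, and so it is non-zero as well. Hence $S_i'$ contains no sphere or projective plane, and $\|c_i\|\le-\chi(S_i')$. This proves the inequality.

If equality holds, then $\Gamma$ is empty by \eqref{eq:components}. So $\tri$ is tricoloured and $\|c_i\|=-\chi(S_i)$ for each $i$. Suppose an edge of colour $i$ occurs at most once in each tetrahedron. Raising its weight in $S_i$ to $2$ increases the Euler characteristic by $2$, and every component still meets an edge of weight $1$. This contradicts $\|c_i\|=-\chi(S_i)$.
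\end{proof}

\section{The anatomy of an extremal triangulation}\label{sec:anatomy}

In this section we prove the following combinatorial statement.

\begin{proposition}\label{prop:class}
Let $\tri$ be a tricoloured ideal triangulation of an orientable manifold. Suppose that $\tri$ has as many edges as tetrahedra, and that every edge occurs twice in some tetrahedron. Then $\tri$ is one of the triangulations listed in Theorem~\ref{thm:main}.
\end{proposition}

\subsection{The dual graph}

Let $G$ be the dual graph of $\tri$. Its \emph{nodes} are the tetrahedra and its \emph{arcs} are the faces. Opposite edges of a tetrahedron have the same colour, and each such pair divides the four faces into two pairs. So at each node, the three ways of pairing off the four arcs are coloured $1,2,3$. Since the gluings preserve colours, this coloured graph determines $\tri$.

An edge of colour $i$ corresponds to a \emph{circuit}, that is, a closed walk that follows the pairing of colour $i$ at every node. The circuits of any one colour use each arc exactly once. Our hypotheses say that there are $|\tri|$ circuits, and that \emph{every circuit visits some node twice}.

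The cyclic order $1,2,3$ on its faces orients each tetrahedron, and these orientations disagree across every face. As observed in \cite{JRST}, it follows that $G$ is bipartite. There are at least three circuits, hence at least three nodes, and so no two nodes are joined by four arcs.

Whenever two nodes are joined by two or three arcs, we choose two of these and call them a \emph{double arc}. All other arcs are \emph{outer}. \emph{No two outer arcs are parallel.} At an end of a double arc, one pairing matches its two arcs with each other. Its colour is the \emph{turning colour} of the node. The two ends of a double arc have different turning colours, since otherwise the double arc would be a circuit without a repeated node.

At a node with a given turning colour, the other two colours can be assigned in two ways. Exchanging the two arcs of a double arc switches this choice at both of its ends. So a path or cycle of double arcs with given turning colours can be coloured in at most two ways, up to isomorphism.

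\subsection{Necklaces}\label{sec:necklace}

Suppose that the double arcs contain a cycle, which is then all of $G$. A colour that is the turning colour of $j>0$ nodes has $j$ circuits, and any other colour has at least one. Since there are $|\tri|$ circuits, all three colours occur in the cyclic word of turning colours.

Colour the vertices of the Farey tessellation by their classes modulo $2$. Start at a Farey triangle, and repeatedly cross to the adjacent triangle that replaces the vertex whose colour is the next letter of the word. This path does not backtrack. The word has even length, so the path is invariant under some $A\in\mathrm{SL}(2,\Z)$ with $A\equiv I$ modulo $2$. As every vertex is eventually replaced, $|\operatorname{tr}A|>2$.

The monodromy triangulations of $A$ and $-A$ are layered along this path. Both are tricoloured, and both have the given word of turning colours. They are not isomorphic, since the groups $H_1(M,\partial M)$ have the different orders $|2\mp\operatorname{tr}A|$. There are at most two coloured graphs with this word, so $\tri$ is one of these two. This is case (1).

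\subsection{Strings and chains}\label{sec:families}

From now on the double arcs form disjoint paths. A maximal such path, with $m\ge2$ nodes, is a \emph{string}. A node on no double arc is \emph{single}. Cut every outer arc at its midpoint. The circuits that are not cut are \emph{inner}. The others are \emph{outer}, and they fall into \emph{strands}. The \emph{length} of a strand is its number of visits to nodes. A strand of length one is a \emph{corner}, so a single node has six corners.

At each end of a string there is a corner, whose colour is the turning colour of that end. There is also a \emph{hook} of length three, which turns back at the next node. Each of the two uses both outer arcs at that end. For the third colour there are two possibilities.
\begin{itemize}
\item It is the turning colour of some node of the string. Then each end has a \emph{long hook}, which turns back at the nearest such node. The string contains $m-3$ inner circuits.
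\item It is not. Then we call the string a \emph{chain}. It has two \emph{rails} of length $m$ running from end to end, and it contains $m-2$ inner circuits.
\end{itemize}
A chain and its rails are \emph{odd} or \emph{even} according to the parity of $m$. The two hooks of a chain have the same colour if and only if the chain is odd, and the same holds for its corners. A chain is determined by its length, its colours, and the way its rails pair off its four outer arcs.

We can now define the two remaining families. Let $X$ and $Y$ be odd chains with ends $X_1,X_k$ and $Y_1,Y_n$. Let the rails, hooks and corners of $X$ have colours $1,2,3$ respectively.
\begin{itemize}
\item In $T_{k,n}$, the rails, hooks and corners of $Y$ have colours $3,1,2$. Each end of $X$ is joined to each end of $Y$. Each rail of $X$ forms a circuit with a hook of $Y$, and the two rails of $Y$ lie on one circuit.
\item In $U_{k,n}$, the rails, hooks and corners of $Y$ have colours $1,3,2$. There are two single nodes, each joined to all four ends. At both single nodes, colour $1$ pairs $X_1$ with $X_k$, and colour $2$ pairs $X_1$ with $Y_1$. For each chain, the two rails lie on one circuit.
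\end{itemize}
By symmetry, $U_{k,n}\cong U_{n,k}$.

\subsection{Proof of Proposition~\ref{prop:class}}

We assign weights to the strands so that the outer circuits have average weight at most $6$. We then show that each has weight at least $6$, and analyse the resulting equalities.

A rail \emph{closes} at a node $y$ if the outer arcs at both of its ends lead to $y$. Since $G$ is bipartite, such a rail is odd.

\step{Claim 1.} \emph{Let $X$ be an odd chain whose hooks lie on different circuits, and suppose one rail closes at $y$. Then the two corners of $X$ and a corner at $y$ between them are consecutive on a circuit. Moreover, the other rail does not close.}

\smallskip
The two arcs from $y$ to $X$ are joined by a corner at $y$. This corner does not have the colour of the hooks of $X$, as they lie on different circuits. It does not have the colour of the rails, as it would then form a circuit with the rail that has no repeated node. So it has the colour of the corners of $X$. If the other rail also closed, we would obtain a circuit of four corners at four distinct nodes. This proves the claim.

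\medskip
Call a rail \emph{short} if it forms a circuit with a hook. A short rail closes. A chain with a short rail has \emph{type I} if its two hooks lie on one circuit, and \emph{type II} otherwise. Give corners weight $1$, rails weight $2$, hooks weight $3$ and long hooks weight $5$, with three exceptions:
\begin{itemize}
\item a short rail has weight $3$;
\item the hooks of a chain of type I have weight $2$;
\item in a chain of type II, the rail that does not close has weight $1$.
\end{itemize}
Consider a single node or a string, with $m$ nodes and $j$ inner circuits. Its strands have total weight at most $6(m-j)$. The inequality is strict only for a chain of type I with just one short rail. Since there are as many circuits as nodes, the outer circuits have average weight at most $6$.

\step{Claim 2.} \emph{Every outer circuit has weight at least $6$.}

\smallskip
Suppose first that the circuit contains a hook of weight $2$. Then it contains both hooks of a chain of type I. They are separated on both sides by further strands, because the ends of an odd chain are not adjacent. So the weight is at least $6$.

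Now assume that there is no such hook. A \emph{return} is a sequence of consecutive strands whose initial and final outer arcs lead to the same node. Its total length is odd, since $G$ is bipartite. Strands of weight $1$ have odd length, and no such strand is a return on its own, by Claim~1 and because outer arcs are not parallel. Hence a return has weight at least $3$, unless it is a single odd rail of weight $2$.

As the circuit visits some node twice, one of the following holds.
\begin{enumerate}
\item[(i)] \emph{It contains a hook or a long hook.} The rest is a return. With a long hook, the weight is at least $7$. With a hook, a return consisting of one rail is a short rail, so the weight is at least $6$.
\item[(ii)] \emph{It contains both rails of a chain.} These have weight $2$ each, and the rest consists of two sequences. If these are returns, the weight is at least $8$. Otherwise both run between the two ends of the chain. For an odd chain, both are non-empty. For an even chain, both have even length and at least one is non-empty. Either way they have total weight at least $2$.
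\item[(iii)] \emph{It contains two corners of one single node.} The rest consists of two returns, so the weight is at least $6$.
\end{enumerate}
This proves the claim.

\medskip
It follows that every outer circuit has weight exactly $6$. In particular, every string is a chain, and both rails of a chain of type I are short.

The proof of Claim~2 shows that a circuit of weight $6$ with three corners consists of these corners and one hook. In the situation of Claim~1, the second rail would close at the node carrying this hook. So that situation never occurs, and there is no chain of type II.

Consequently, if a rail closes, then the hooks of its chain lie on one circuit. Two hooks of weight $3$ cannot lie on a circuit of weight $6$, since two hooks alone would require parallel outer arcs. So the chain has type I and the rail is short. This rules out case (iii), where equality needs closing rails of weight $2$.

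Each outer circuit therefore consists of one of the following:
\begin{enumerate}
\item[(A)] the two hooks of a chain of type I, alternating with two corners;
\item[(B)] a hook and a short rail;
\item[(C)] a hook and three corners, or a hook, a corner and an even rail;
\item[(D)] the two rails of an odd chain, alternating with two corners;
\item[(E)] the two rails of an even chain, joined directly by an outer arc, together with two corners or an even rail.
\end{enumerate}
Note that a corner which is preceded and followed by rails lies on a circuit of form (D). In the first two cases below, the rails, hooks and corners of $X$ have colours $1,2,3$, and its ends are $X_1$ and $X_k$.

\step{Case 1: there is a chain $X$ of type I.} Its rails close at two distinct chain ends $y$ and $z$, where the hooks have colour $1$. By (A), the corners at $y$ and $z$ have colour $2$. So the rails there have colour $3$, and they precede and follow the corner at $X_1$. By (D), $y$ and $z$ are the ends of one odd chain, whose rails lie on one circuit. Hence $\tri=T_{k,n}$.

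\step{Case 2: there is an odd chain $X$, but no chain of type I.} The rails of $X$ lie on a circuit of form (D). So there are two nodes $v$ and $v'$, at each of which colour $1$ pairs an arc to $X_1$ with an arc to $X_k$.

Suppose that $v$ is the end of a chain. Its hook has colour $2$ or $3$. In the first case it lies between the two hooks of $X$, which the list excludes. In the second case it lies between the two corners of $X$. By (C), the circuit is then completed by a corner at $v'$ joining the arcs to $X_1$ and $X_k$. But that corner has colour $1$. Hence $v$ is single, and so is $v'$.

By (C), the hook at $X_1$ forms a circuit with corners at $v$, $v'$ and a third node $y$. In the same way, the hook at $X_k$ gives a node $z$. So both $v$ and $v'$ are joined to the four distinct nodes $X_1,X_k,y,z$, and at both of them colour $3$ pairs $X_1$ with $z$ and $X_k$ with $y$.

The circuit of colour $3$ through the corner at $X_1$ thus contains three corners, and by (C) it is completed by a hook at $z$. Likewise there is a hook of colour $3$ at $y$. So $y$ and $z$ are chain ends with corners of colour $2$ and rails of colour $1$. A corner of colour $1$ at $v$ lies between such rails. By (D), $y$ and $z$ are the ends of one odd chain, whose rails lie on one circuit. Hence $\tri=U_{k,n}$.

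\step{Case 3: there is no odd chain.} Only the forms (C) and (E) can occur. Suppose that (E) occurs for a chain $X$. One outer arc joins the ends of $X$, and the other two outer arcs of $X$ lead to nodes $u$ and $u'$. In each colour, a sequence of weight $4$ runs through $X$ from $u$ to $u'$. It consists of the two rails, or of a hook and the corner at the other end.

Each of these three sequences is completed by two corners or by a rail from $u'$ to $u$. At most one colour is completed by a rail, since the rails ending at $u$ have only one colour. At most one colour is completed by two corners, since different colours would use different outer arcs between $u$ and $u'$. This is a contradiction.

So every outer circuit has form (C). If there are $N$ chains and $s$ single nodes, then there are $2N+s$ outer circuits, $2N$ hooks and $2N$ rails. Each circuit has exactly one hook and at most one rail. Therefore $s=0$, and each circuit consists of a hook, a corner and a rail.

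The outer arcs now form disjoint cycles through the chain ends. The two rails of a chain show that its ends are three steps apart on one such cycle, in both directions. The cycle is thus a hexagon, and opposite vertices of the hexagon are the ends of a chain. Number the vertices by $j\in\Z_6$, and let $\rho_j=\rho_{j+3}$ be the colour of the rails at $j$. A circuit of colour $\rho_j$ has a hook at one of $j+1$, $j+2$ and a corner at the other. In particular, $\rho_0,\rho_1,\rho_2$ are distinct.

Call $j$ \emph{positive} if its hook has colour $\rho_{j+1}$, and \emph{negative} if it has colour $\rho_{j-1}$. The circuit just described has its hook at $j+1$ exactly if $j+1$ is negative, and at $j+2$ exactly if $j+2$ is positive. Hence $j+1$ and $j+2$ have the same sign, and so all six vertices do. But then the two hooks of each chain have the same colour, which is impossible for an even chain. So Case~3 does not occur. \qed

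\section{The extremal families}\label{sec:extremal}

\subsection{Gluings}\label{sec:gluings}

We describe a tetrahedron by its oriented edges, writing
\[ [\,e_{01},e_{23}\mid e_{02},e_{13}\mid e_{03},e_{12}\,], \]
where a bar over a label reverses the edge. The four faces read
\[ e_{01}e_{12}=e_{02},\qquad e_{01}e_{13}=e_{03},\qquad e_{02}e_{23}=e_{03},\qquad e_{12}e_{23}=e_{13}. \]
Two faces are glued if their boundary words agree up to rotation and inversion. The group generated by the edges, with the faces as relations, is the topological invariant $\pi_1(M/\partial M)$.

Let $C(\lambda,\lambda';x_0,\dots,x_{m+1})$ consist of the tetrahedra
\[ [\,\lambda,\lambda'\mid x_s,x_s\mid x_{s+1},x_{s-1}\,],\qquad 1\le s\le m. \]
Its faces are $\lambda x_s=x_{s+1}$ and $x_s\lambda'=x_{s+1}$ for $0\le s\le m$. This is a chain with rails $\lambda,\lambda'$, hooks $x_1,x_m$ and corners $x_0,x_{m+1}$. Reading off the dual graphs shows that $T_{k,n}$ is the union of
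\[ X=C(y_1,y_n;\ \mu,a,x_2,\dots,x_{k-1},\bar a,\mu)\quad\text{and}\quad Y=C(\mu,\bar\mu;\ a,y_1,\dots,y_n,a), \]
which is the triangulation of \cite{RST}. Similarly, $U_{k,n}$ is the union of
\begin{gather*}
X=C(\lambda,\bar\lambda;\ \bar y_n,x_1,\dots,x_k,\bar y_1),\qquad Y=C(\mu,\bar\mu;\ x_1,y_1,\dots,y_n,x_k),\\
[\,\lambda,\bar\mu\mid x_1,\bar x_k\mid y_1,\bar y_n\,],\qquad [\,\lambda,\mu\mid \bar y_1,y_n\mid \bar x_1,x_k\,].
\end{gather*}
Each label is one edge. Both manifolds are orientable, as the dual graphs are bipartite.

For $T_{k,n}$, the relations give $y_t=\mu^ta$ and $x_s=y_1^s\mu$. For $U_{k,n}$, put $x=\bar y_n$. The relations give $x_s=\lambda^sx$, $y_t=\mu^tx_1$ and $\mu=\lambda^kx^2=\lambda^kx^{-2}$. Eliminating these generators shows that $\pi_1(M/\partial M)$ is, respectively,
\begin{equation}\label{eq:groups}
\begin{aligned}
\langle \mu,y_1\mid y_1\mu y_1^{-1}=\mu^{-1},\ \mu^{n+1}=y_1^{k+1}=1\rangle&\cong\Z_{n+1}\rtimes\Z_{k+1},\\
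\langle \lambda,x\mid x\lambda x^{-1}=\lambda^{-1},\ \lambda^{kn+1}=x^4=1\rangle&\cong\Z_{kn+1}\rtimes\Z_4 .
\end{aligned}
\end{equation}
For a once-punctured torus bundle with monodromy $A$, this group is $\Z^2/(A-I)\Z^2$. In all three families, the group is finite and has two generators. So $\partial M$ is connected, and $H_2(M;\Z_2)$ consists of zero and the three classes $c_i$ given by the colouring.

\subsection{Hyperbolicity}\label{sec:angles}

An \emph{angle structure} assigns a positive angle to each pair of opposite edges of each tetrahedron, so that the three angles of a tetrahedron add up to $\pi$ and the angles around each edge add up to $2\pi$. An orientable manifold with an angle structure is cusped hyperbolic. This is due to Casson and Lackenby \cite[\S4]{Lackenby00}, together with Thurston's hyperbolisation theorem. We measure angles in units of $\pi$.

As in Gu\'eritaud's work \cite{Gueritaud}, angles on a chain come from convex sequences. Let $\delta_0,\dots,\delta_{m+1}$ be strictly convex, with $\delta_s>0$ and $\delta_{s-1}+\delta_{s+1}<2$ for $1\le s\le m$. In the $s$--th tetrahedron, put the angle $\delta_s$ at $x_{s\pm1}$, the angle $1-\frac12(\delta_{s-1}+\delta_{s+1})$ at $x_s$, and the remaining angle at the rails. All these angles are positive, and each inner edge has total angle $2$. The edges $x_0,x_1,x_m,x_{m+1}$ and each rail receive, in this order,
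\begin{equation}\label{eq:angles}
\delta_1,\qquad 2-\delta_0,\qquad 2-\delta_{m+1},\qquad \delta_m,\qquad \tfrac12(\delta_0-\delta_1+\delta_{m+1}-\delta_m).
\end{equation}

Take sequences with $\delta_s=\delta_{m+1-s}$ whose terms $\delta_2,\dots,\delta_{m-1}$ are slightly smaller than $\delta_1$. For $T_{k,n}$, use $(\delta_0,\delta_1)=(\frac54,\frac12)$ on $X$ and $(\frac34,\frac14)$ on $Y$. For $U_{k,n}$, use $(1,\frac12)$ on both chains, and give the two single tetrahedra the angles $(\frac12,\frac14,\frac14)$. By \eqref{eq:angles}, every edge has total angle $2$. So these manifolds are hyperbolic.

\subsection{Norms}

From now on, the label of an edge also denotes its weight in a given normal surface. We write $z^{\pm}=\max\{\pm z,0\}$. For a chain, put $z_s=x_s-\frac12(\lambda+\lambda')$ and
\[ \tau=\sum_{s=1}^m z_s^-+\tfrac12(z_1+z_m)=\sum_{1<s<m}z_s^-+\tfrac12\big(|z_1|+|z_m|\big). \]

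\begin{lemma}\label{lem:chain}
The $s$--th tetrahedron of a chain has $h=x_s+z_s^-$, and the sequence $z_0^+,\dots,z_{m+1}^+$ is convex. If the rails have odd weight, then $\tau\ge\frac12(m-1)$.
\end{lemma}

\begin{proof}
The half-sums are $\frac12(\lambda+\lambda')$, $x_s$ and $\frac12(x_{s-1}+x_{s+1})$. By (N), the largest is one of the first two, and $z_s>0$ implies $z_{s-1}+z_{s+1}=2z_s$. This gives the first two statements.

On $1\le s\le m$, the total variation of $z^+$ is at most $z_1^++z_m^+$, by convexity. That of $z^-$ is at most $z_1^-+z_m^-+2\sum_{1<s<m}z_s^-$. So the total variation of $z$ is at most $2\tau$. If the rails have odd weight, then consecutive $x_s$ have different parities, and this variation is at least $m-1$.
\end{proof}

Let $E_i$ be the set of edges of colour $i$. The next lemma is known for the families (1) and (2), by \cite{JRST} and \cite{RST}. We include short proofs for all three.

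\begin{lemma}\label{lem:norms}
In each triangulation listed in Theorem~\ref{thm:main}, every normal representative $S$ of $c_i$ satisfies $-\chi(S)\ge|E_i|$. Hence $\|c_i\|=|E_i|$ and $\|H\|=|\tri|$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, the canonical surface has $-\chi(S_i)=|E_i|$. So the second statement follows from the first. As $M$ is orientable, $\chi(S)$ is congruent modulo $2$ to the triple self-intersection number of $[S]$. Hence $\chi(S)\equiv\chi(S_i)$, and it suffices to show that $-\chi(S)\ge|E_i|-1$.

\step{Monodromy triangulations.} Consecutive tetrahedra meet in a fibre with three edges, and each tetrahedron flips one of these edges. Suppose that some fibre has weights $a,b<c$. One of the two adjacent tetrahedra flips an edge other than $c$, say $a$. By (N), the new edge has weight $2c-a>c$, so it is the unique heaviest edge of the next fibre. The following tetrahedron flips a different edge. Continuing in this way gives unbounded weights, which is absurd.

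So in every fibre the two odd weights are equal, and they exceed the even weight. It follows that all odd weights have a common value $m$, and that $h=m$ in each tetrahedron. Therefore $-\chi(S)=\sum_e(m-w(e))\ge|E_i|$.

\step{The triangulation $T_{k,n}$.} By \eqref{eq:chi} and Lemma~\ref{lem:chain}, $-\chi(S)=\tau(X)+\tau(Y)$. The colours of $a$, $\mu$ and $y_1$ are carried by $\frac{k+n}2-1$, $\frac{k+1}2$ and $\frac{n+1}2$ edges respectively. For the first class the rails of both chains have odd weight, for the second those of $X$ do, and for the third those of $Y$ do. Since $\tau\ge0$, Lemma~\ref{lem:chain} gives $-\chi(S)\ge|E_i|-1$ in each case.

\step{The triangulation $U_{k,n}$.} Both single tetrahedra have $h\ge\frac14(x_1+x_k+y_1+y_n)$. Hence $-\chi(S)\ge\tau(X)+\tau(Y)$. The colour of the rails is carried by two edges. For the corresponding class, the weights $x_s$ and $y_t$ are odd and $\lambda,\mu$ are even, so $\tau(X),\tau(Y)\ge1$. Each of the other two colours is carried by $\frac{k+n}2$ edges. For these classes all rails have odd weight, and $-\chi(S)\ge\frac{k+n}2-1$.
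\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:unique}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $M$ contains no projective plane, its spheres bound balls, and $\chi(M)=0$. By Propositions~\ref{prop:ineq} and~\ref{prop:class}, we have $|\tri|>\|H\|$ unless $\tri$ is in the list. The statements about the listed triangulations are proved in \S\ref{sec:gluings}, \S\ref{sec:angles} and Lemma~\ref{lem:norms}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
If $M$ has a triangulation in the list, then all its minimal triangulations are in the list. The groups \eqref{eq:groups} are not abelian, so the families (2) and (3) contain no once-punctured torus bundle.

The orders of the group and of its abelianisation determine $k$ and $n$ in $T_{k,n}$. The order of the group and the number of tetrahedra determine $\{k,n\}$ in $U_{k,n}$. If $T_{k',n'}$ and $U_{k,n}$ had the same manifold, then $k'=3$, $n'=kn$ and $n'+3=k+n+2$. This gives $(k-1)(n-1)=0$, which is false. This proves the statement for $T_{k,n}$ and $U_{k,n}$.

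Now let $\tri$ be a minimal triangulation of a hyperbolic once-punctured torus bundle $M$. A cyclic cover $\widetilde M$ of degree at most three has monodromy congruent to the identity modulo $2$. The lift $\widetilde\tri$ of $\tri$ is no larger than the lift of the monodromy triangulation. By Theorem~\ref{thm:main} and the first paragraph, $\widetilde\tri$ is therefore a monodromy triangulation.

By \cite{Lackenby03}, $\widetilde\tri$ is then the canonical decomposition of $\widetilde M$. By Mostow--Prasad rigidity, the deck transformations preserve the shapes of its tetrahedra. So $\tri$ is the canonical decomposition of $M$, which is the monodromy triangulation.
\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Manifolds attaining the improved bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take edges $a,b,\mu,\ell_1,\dots,\ell_{2r}$, and abbreviate $q=\ell_1$, $\lambda=\ell_{2r-1}$ and $f=\ell_{2r}$. Let $W_r$ be triangulated by $C(q,q;\ell_1,\dots,\ell_{2r})$ and the five tetrahedra below. The two faces $qq=\ell_2$ are glued to each other, so the chain is a layered solid torus with $2r-2$ tetrahedra.
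\[
\begin{array}{llc}
&\text{tetrahedron}&\text{angles, in units of }\pi/10\\[2pt]
Z_1&[\,\lambda,f\mid a,b\mid\bar a,\mu\,]&(6,3,1)\\
Z_2&[\,\mu,q\mid a,f\mid b,\lambda\,]&(1,6,3)\\
Z_3&[\,a,\lambda\mid b,f\mid\bar a,q\,]&(1,6,3)\\
Z_4&[\,\lambda,\lambda\mid\bar a,\bar a\mid\mu,b\,]&(1,1,8)\\
Z_5&[\,\bar a,\bar a\mid\mu,\mu\mid\bar\lambda,\lambda\,]&(2,5,3)
\end{array}
\]
Each face word occurs exactly twice, and following the gluings around each label shows that it is a single edge. There are $2r+3$ tetrahedra and $2r+3$ edges. Orienting $Z_1,Z_3,Z_4$ by the order of their vertices, and all other tetrahedra in the opposite way, orients $W_r$.

On the chain, where $m=2r-2$, take $\delta_s=\frac15(s/m)^2$ for $s\le m$ and $\delta_{m+1}=\frac95$. By \eqref{eq:angles}, the edges $q,\lambda,f$ receive $\frac85,\frac15,\frac15$, and each other $\ell_s$ receives $2$. The angles in the table complete an angle structure. So $W_r$ is hyperbolic.

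The abelianised face relations give $\ell_s=sq$, $b=a+q$ and $\mu=a-\lambda$. Hence
\[ H_1(W_r,\partial W_r)=\langle a,q\mid 2a+2rq=0,\ 2a=(4r-2)q\rangle, \]
which has order $12r-4$. So there is one cusp, $H=H_2(W_r;\Z_2)$ has rank $2$, and a class is determined by the parities of $a$ and $q$. The class with $q$ even and $a$ odd has norm at least $1$, because $W_r$ is hyperbolic with one cusp.

Consider a normal representative of one of the other two classes, so that $\lambda$ is odd. Adding a constant to all weights affects neither (N) nor the right hand side of \eqref{eq:chi}. We subtract $\lambda$ from all weights. Then $\lambda=0$, and $\ell_s$ is odd exactly when $s$ is even. The sums of opposite weights in $Z_1,\dots,Z_5$ become
\[ (f,\,a+b,\,a+\mu),\quad(\mu+q,\,a+f,\,b),\quad(a,\,b+f,\,a+q),\quad(0,\,2a,\,\mu+b),\quad(2a,\,2\mu,\,0). \]
By Lemma~\ref{lem:chain}, $(\ell_s-q)^+$ is convex in $s$. We show below that $q=0$. Convexity then gives $\ell_s\le0$ for $s\le 2r-1$. So $h=0$ on the chain, and $-\sum_{s<2r}\ell_s\ge r-1$.

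\step{The class for which $a$ is now odd and $b,\mu$ are even.} Applying (N) to $Z_5,Z_4,Z_1,Z_2$ in turn gives $\mu=0>a$, then $b=0$, then $f\le a$, and then $q=0$. The values of $h$ on $Z_1,\dots,Z_5$ add up to $a$. Hence
\[ -\chi=-f-\sum_{s<2r}\ell_s\ \ge\ r. \]

\step{The class for which $a$ is now even and $b,\mu$ are odd.} Here $Z_5$ gives $a=0>\mu$. Suppose that $q\ne0$. Then $Z_1$ and $Z_2$ force $f=b$, and $Z_3$ forces $q=2f>0$. In the last tetrahedron of the chain, $\lambda<q$ implies $\ell_{2r-2}+f=2q$, so that $\ell_{2r-2}>q$. This contradicts convexity, since $\ell_1$ and $\ell_{2r-1}$ are at most $q$.

So $q=0$, and $Z_3$ gives $b+f\le0$. The values of $h$ on $Z_1,\dots,Z_5$ add up to $\max\{b,f\}$. Hence
\[ -\chi=-\min\{b,f\}-\mu-\sum_{s<2r}\ell_s\ \ge\ r+1. \]

Our triangulation has an odd number of tetrahedra, so it is not in the list, and Theorem~\ref{thm:main} gives $\|H\|\le2r+2$. The three norms are therefore exactly $1$, $r$ and $r+1$.

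It remains to show that $W_r$ has no triangulation in the list. In the families (2) and (3), all norms are at least $2$. In the family (1), Lemma~\ref{lem:norms} shows that the word of turning colours would have length $2r+2$ and would contain some colour only once. The other two colours then alternate, so the monodromy is, up to sign and change of basis,
\[ \begin{pmatrix}1&0\\2r&1\end{pmatrix}\begin{pmatrix}1&2\\0&1\end{pmatrix}. \]
This has trace $4r+2$, so $H_1(M,\partial M)$ has order $4r$ or $4r+4$. Neither equals $12r-4$ when $r\geq2$. By Theorem~\ref{thm:main}, $c(W_r)=2r+3$.
\end{proof}

\subsection{Boundary of higher genus}

We finish the proof of Theorem~\ref{thm:general} by giving the examples of equality. Let $Q$ consist of two nodes joined by three arcs $a_1,a_2,a_3$, with one free arc at each node. Colour $i$ pairs the free arc with $a_i$ at the first node, and with $a_{i+1}$ at the second, with indices taken modulo $3$. In each colour, a single walk runs through $Q$ and visits both nodes twice.

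Insert $Q$ into an arc of the dual graph of a tricoloured triangulation of an orientable manifold. The graph remains bipartite, and the triangulation gains two tetrahedra and no edges. So $\chi(M)$ drops by $2$, and $|\tri|-2\chi(M)$ grows by $6$.

The weights of a normal surface in the new triangulation also define a normal surface in the old one. By \eqref{eq:chi}, the two values of $-\chi$ differ by twice the largest weight on the face where $Q$ was inserted. For a representative of $c_i$, this difference is at least $2$. Starting from the family (1) and using Lemma~\ref{lem:norms}, we obtain $\|H\|\ge|\tri|-2\chi(M)$ for every even value of $\chi(M)\le0$.

For the odd values, join the two free arcs of $Q$ and insert one or more further copies of $Q$. The result has $N\ge4$ tetrahedra and three edges, and $\chi(M)=3-N$. (Minimal triangulations with three edges are also studied in \cite{FS}.) A normal representative of a non-zero class has
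\[ -\chi=N\max_e w(e)-\sum_e w(e)\ \ge\ N-2. \]
Hence $\|H\|\ge3N-6=N-2\chi(M)$.

In both constructions, every normal surface in a non-zero class has negative Euler characteristic. A sphere or projective plane in a non-zero class would normalise to give a normal one. So the hypothesis of Theorem~\ref{thm:general} holds, and Proposition~\ref{prop:ineq} gives equality. \qed

\end{document}
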